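\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{\bf Local connectivity, parity and cycles of consecutive lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:}
Gould, Haxell and Scott showed that a large graph of linear minimum degree has
cycles of all even lengths, and of all long odd lengths, up to an additive
constant below the longest ones. The constant cannot be removed, even for
Hamiltonian graphs containing triangles. We remove it for Hamiltonian graphs
whose neighbourhoods are connected: every Hamiltonian locally connected graph of
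order $n$ and minimum degree at least $20n^{10/11}$ is pancyclic. This proves
Ryj\'a\v{c}ek's conjecture on weakly pancyclic graphs for this class. The main
step applies to sparse graphs as well. It gives all cycle lengths from
$n-\sqrt{\delta}/15$ to $n$ in every Hamiltonian locally connected graph of
minimum degree $\delta$. The proof counts spanning trees modulo two.
\end{minipage}
\end{center}

\section{Introduction}

A graph of order $n$ is \emph{pancyclic} if it contains a cycle $C_\ell$ for
every $\ell\in[3,n]$. It is \emph{weakly pancyclic} if its cycle lengths form an
interval. In 1971, Bondy \cite{B71} showed that a Hamiltonian graph with more
than $n^2/4$ edges is pancyclic. Nikiforov \cite{N08} later asked which interval
of cycle lengths is forced by spectral radius greater than
$\sqrt{\lfloor n^2/4\rfloor}$. Li and Ning \cite{LN21} obtained the interval
$[3,(\frac14-\varepsilon)n]$, and Ning and Zhai \cite{NZ26} recently reached the
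sharp constant $(3-\sqrt5)/2$.

The argument of Li and Ning passes to a subgraph of linear minimum degree and
then applies the following theorem. Here $ec(G)$ and $oc(G)$ are the lengths of
a longest even and a longest odd cycle of $G$.

\begin{thm}[Gould, Haxell and Scott \cite{GHS02}]\label{Thm:GHS}
Let $\gamma>0$ and $K=7.5\times10^5/\gamma^5$. If $G$ has $n\geq45K/\gamma^4$
vertices and minimum degree at least $\gamma n$, then $G$ contains a $C_\ell$
for every even $\ell\in[4,ec(G)-K]$ and every odd $\ell\in[K,oc(G)-K]$.
\end{thm}

This paper concerns the lengths that Theorem \ref{Thm:GHS} leaves out. At high
density none of them is missing: by a result of Brandt, Faudree and Goddard
\cite{BFG98}, a Hamiltonian graph with a triangle and with minimum degree at
least $n/4+250$ is pancyclic.

At lower density they can be missing. For even $h\geq4$, take a clique
$X\cup Y$ with $|X|=|Y|=h/2$ and $h$ further disjoint edges $x_iy_i$. Join every
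$x_i$ to $X$ and every $y_i$ to $Y$. This graph is Hamiltonian, has order $n=3h$
and has minimum degree $n/6+1$. A cycle of length $n-1$ would meet every pair
$\{x_i,y_i\}$. It would therefore use all vertices of $X\cup Y$ and no edge
inside $X\cup Y$. If it omitted $y_1$, say, it would have $h+1$ edges at the
$h/2$ vertices of $X$, which is impossible.

So a structural hypothesis is needed, and a well-known conjecture suggests one.
A graph is \emph{locally connected} if the neighbourhood of every vertex induces
a connected subgraph.

\begin{conj}[Ryj\'a\v{c}ek, see \cite{AFOW16,BRS15}]\label{Conj:R}
Every connected, locally connected graph is weakly pancyclic.
\end{conj}

Clark \cite{C81} proved this for claw-free graphs. Further cases have been
obtained by forbidding other induced subgraphs \cite{BRS15} and by assuming a
small maximum degree \cite{AFOW16}. We prove the conjecture for dense graphs
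that are Hamiltonian or close to it. Write $c(G)$ for the circumference of $G$.

\begin{thm}\label{Thm:dense}
Let $G$ be a locally connected graph of order $n$ and minimum degree
$\delta\geq20n^{10/11}$. If $c(G)\geq n-\delta/2$, then $G$ contains a $C_\ell$
for every $\ell\in[3,c(G)]$. In particular, if $G$ is Hamiltonian, then it is
pancyclic.
\end{thm}

The difficulty lies in the lengths just below $c(G)$. We find them with the next
theorem, in which the order of the graph plays no role.

\begin{thm}\label{Thm:shorten}
Let $G$ be a locally connected graph, let $j\geq1$ be an integer, and let $C$ be
a cycle of $G$ of length $\ell\geq c(G)-j$. If every vertex of $C$ has at least
$100j^2$ neighbours on $C$, then $G$ contains a $C_{\ell-1}$.
\end{thm}

\begin{cor}\label{Cor:top}
Let $G$ be a locally connected graph of order $n$ and minimum degree
$\delta\geq2$, with $c(G)\geq n-\delta/2$. Then $G$ contains a $C_\ell$ for
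every $\ell\in[c(G)-\sqrt{\delta}/15,\,c(G)]$.
\end{cor}

These results do not settle Conjecture \ref{Conj:R} in general. The last section
explains where the argument stops.

The cycle $C$ in Theorem \ref{Thm:shorten} need not have a short chord, and we
do not look for a local modification of it. We use parity instead. Parity
arguments that turn one Hamilton cycle into another were developed by Thomason
\cite{T78}, Thomassen \cite{T98}, and Cameron and Edmonds \cite{CE99}, and our
proof belongs to this tradition. Square-zero variables in characteristic two,
and cancellation by reversing a cycle, are familiar from the algorithms of
Koutis \cite{K08} and Bj\"orklund \cite{Bj14}. Here we use them to find a cycle
that is short enough and has an edge in each of many prescribed triangles. Such
a cycle can be lengthened one vertex at a time.

All graphs are finite and simple. A path, a tree or a triangle is identified
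with its edge set when convenient. For a set $\M$ of triangles, $V(\M)$ is the
union of their vertex sets.

Section \ref{Sec:parity} proves the parity criterion. Section \ref{Sec:shorten}
proves Theorem \ref{Thm:shorten}, and Section \ref{Sec:dense} deduces Corollary
\ref{Cor:top} and Theorem \ref{Thm:dense}. We end with an open problem.

\section{A parity criterion}\label{Sec:parity}

For a graph $G$, we work in the commutative algebra
$$\Lambda=\mathbb{F}_2[a_e:e\in E(G)]\big/(a_e^2:e\in E(G)).$$
It has a basis consisting of the \emph{monomials} $a_R=\prod_{e\in R}a_e$, where
$R\subseteq E(G)$. The monomials of an element are those with nonzero
coefficient. The \emph{degree of $a_R$ at a vertex $v$} is the number of edges
of $R$ containing $v$.

Since the characteristic is two, partial differentiation with respect to $a_e$
is a well-defined derivation $\partial_e$ of $\Lambda$. It sends $a_R$ to
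$a_{R\setminus\{e\}}$ if $e\in R$, and to $0$ otherwise. These operators commute
and satisfy $\partial_e^2=0$. For a triangle $T$ and a set $\M$ of triangles,
put
$$\partial_T=\sum_{e\in T}\partial_e,\qquad
\partial_{\M}=\prod_{T\in\M}\partial_T.$$
Then $\partial_T$ is a derivation and $\partial_T^2=0$.

Now fix an induced subgraph $H$ of $G$ and an edge $xy$ of $H$. For a vertex
$v$, a vertex set $B$ and an $x$--$y$ path $P$ of $H$, define
$$s_v=\sum_{e\in E(H),\ v\in e}a_e,\qquad s_B=\prod_{v\in B}s_v,\qquad
w_P=a_P\,s_{V(H)\setminus V(P)}.$$
A triangle has either no edge or two edges at $v$. Hence
\begin{equation}\label{Eq:kill}
s_v^2=0\qquad\text{and}\qquad\partial_Ts_v=0
\quad\text{for every triangle $T$ of $H$.}
\end{equation}
The first lemma is a form of the matrix-tree theorem.

\begin{lem}\label{Lem:trees}
For every $x$--$y$ path $P$ of $H$, the element $w_P$ is the sum of $a_S$ over
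all spanning trees $S$ of $H$ containing $P$. Moreover,
$$\sum_Pw_P=s_{V(H)\setminus\{x\}},$$
where the sum is over all $x$--$y$ paths of $H$.
\end{lem}

\begin{proof}
Let $X\subseteq V(H)$ be nonempty, and expand $s_{V(H)\setminus X}$. In each
term, every vertex outside $X$ chooses an incident edge, which we direct away
from that vertex. A term in which some edge is chosen twice is zero. In any
other term, the directed cycles are vertex-disjoint and have length at least
three.

Order the vertices. Reversing the directed cycle with the least vertex pairs off
the terms that have a directed cycle, and paired terms have the same monomial.
So $s_{V(H)\setminus X}$ is the sum of $a_R$ over all spanning forests $R$ of
$H$ with exactly one vertex of $X$ in each component.

Taking $X=V(P)$ proves the first statement. Taking $X=\{x\}$ proves the second,
since every spanning tree contains exactly one $x$--$y$ path.
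\end{proof}

\begin{lem}\label{Lem:criterion}
Let $k\geq3$, and let $\Phi$ be the sum of $w_P$ over all $x$--$y$ paths $P$ of
$H$ with more than $k$ vertices. Let $\M$ be a set of triangles of $H$, and let
$B\subseteq V(H)\setminus\{x,y\}$. If
$$s_B\,\partial_{\M}\Phi\neq0\qquad\text{and}\qquad
|B\cup V(\M)\cup\{x,y\}|\geq k,$$
then $H$ contains a $C_k$.
\end{lem}

\begin{proof}
As $k\geq3$, at least one of $B$ and $\M$ is nonempty. By \eqref{Eq:kill} and
Lemma \ref{Lem:trees}, we have $s_B\partial_{\M}\sum_Pw_P=0$. Hence there is an
$x$--$y$ path $P$ with at most $k$ vertices such that
$$0\neq s_B\,\partial_{\M}w_P
=s_B\,(\partial_{\M}a_P)\,s_{V(H)\setminus V(P)}.$$
It follows that $B\subseteq V(P)$, and that there are distinct edges
$e_T\in T\cap P$ for $T\in\M$.

For every $v\in V(\M)\setminus V(P)$, choose a triangle $T\in\M$ containing $v$.
Then $v$ is the vertex of $T$ opposite to $e_T$. So different vertices receive
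different triangles, and thus different edges $e_T$. Insert these vertices into
their edges one at a time. The last path obtained contains
$B\cup V(\M)\cup\{x,y\}$, so some path in the sequence has exactly $k$ vertices.
Together with $xy$, it forms a $C_k$.
\end{proof}

\section{Shortening a long cycle}\label{Sec:shorten}

In this section we prove Theorem \ref{Thm:shorten}. We need one result on
independent transversals.

\begin{thm}[Haxell \cite{H01}]\label{Thm:Haxell}
Let $\Delta\geq1$. Suppose that the vertex set of a graph of maximum degree at
most $\Delta$ is partitioned into classes of size at least $2\Delta$. Then some
independent set contains one vertex from each class.
\end{thm}

Let $G$, $C$, $\ell$ and $j$ be as in Theorem \ref{Thm:shorten}, and put
$k=\ell-1$. We assume throughout the section that $G$ has no $C_k$. Let
$U=V(C)$, and fix an edge $xy$ of $C$. Then
\begin{equation}\label{Eq:gap}
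\text{no $x$--$y$ path of $G$ has exactly $k$ vertices.}
\end{equation}
Let $F$ be the sum of $a_P$ over all $x$--$y$ paths $P$ with vertex set $U$. The
path $C-xy$ shows that $F\neq0$.

We shall construct $H$, $\M$ and $B$ satisfying Lemma \ref{Lem:criterion}. Local
connectivity is used only in the first step.

\begin{lem}\label{Lem:double}
There is a set $\M_0$ of triangles of $G$ such that $\partial_{\M_0}F\neq0$ and
every vertex of $U\setminus\{x,y\}$ lies in at least two triangles of $\M_0$.
\end{lem}

\begin{proof}
Choose $\M_0$ maximal subject to $\Psi:=\partial_{\M_0}F\neq0$. By maximality,
and since $\partial_T^2=0$, we have $\partial_T\Psi=0$ for every triangle $T$
of $G$.

Suppose that $v\in U\setminus\{x,y\}$ lies in exactly $r\leq1$ triangles of
$\M_0$. Let $d$ be the least degree at $v$ of a monomial of $\Psi$, and let
$\Psi_d$ be the sum of the monomials of $\Psi$ with this degree. Every monomial
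of $F$ has degree two at $v$, so $d\geq2-r\geq1$.

For a triangle $T=vuu'$, the part of $\partial_T\Psi$ with degree $d-1$ at $v$
is $(\partial_{vu}+\partial_{vu'})\Psi_d$. Thus
$\partial_{vu}\Psi_d=\partial_{vu'}\Psi_d$. As $G[N(v)]$ is connected,
$\partial_{vu}\Psi_d$ is the same element for all $u\in N(v)$. This element is
nonzero because $d\geq1$. For any $u,u'\in N(v)$ we now have
$$\partial_{vu}\partial_{vu'}\Psi_d=\partial_{vu}^2\Psi_d=0.$$
Therefore $d=1$, and so $r=1$.

Let $T=vuu'$ be the triangle of $\M_0$ containing $v$. Since
$\partial_{vu}\Psi_d\neq0$, some monomial of $\Psi$ has $vu$ as its only edge at
$v$. This monomial arises from an $x$--$y$ path with vertex set $U$ by deleting
one edge of each triangle in $\M_0$. The second edge of that path at $v$ must
belong to $T$, so it is $vu'$. Replacing $uvu'$ by $uu'$ contradicts
\eqref{Eq:gap}.
\end{proof}

As $\partial_{\M_0}F\neq0$, we can fix an $x$--$y$ path $P$ with vertex set $U$
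and distinct edges $e_T\in T\cap P$ for $T\in\M_0$. Call $T\in\M_0$ \emph{inner}
if $V(T)\subseteq U$, and \emph{outer} otherwise. An outer triangle $T$ has
exactly one vertex outside $U$, called its \emph{apex}. We call $e_T$ the
\emph{base} of $T$, and also a base of its apex. Inserting each apex into one of
its bases turns $P+xy$ into a cycle containing $U$ and all the apexes. Since
$c(G)\leq\ell+j$, there are at most $j$ apexes.

We next discard the apexes with few usable bases. Start with $D=\emptyset$. As
long as some remaining apex has at most seven bases that are vertex-disjoint
from all edges of $D$, discard this apex and add all its bases to $D$. After $i$
steps, $D$ is a union of at most $7i$ subpaths of $P$, and each of them meets at
most two other edges of $P$. So the next step adds at most $14i+7$ edges. If the
process stops after $q$ steps, then
$$|D|\leq7q^2.$$

Let $O=\{o_1,\ldots,o_t\}$ be the set of remaining apexes, which may be empty.
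Then $q+t\leq j$, and each $o_i$ has at least eight bases that are
vertex-disjoint from $D$. Declare two such bases adjacent if their positions
along $P$ differ by at most two. This defines a graph of maximum degree at most
four. By Theorem \ref{Thm:Haxell}, we can choose triangles
$T_i=o_ic_id_i\in\M_0$, for $1\leq i\leq t$, such that
\begin{equation}\label{Eq:spread}
\begin{gathered}
\text{no edge of $D$ meets any edge $c_id_i$, and}\\
\text{no edge of $P$ meets two of the edges $c_id_i$.}
\end{gathered}
\end{equation}
In particular, $T_1,\ldots,T_t$ are vertex-disjoint. Put
$$H=G[U\cup O],\qquad Z=\{c_i,d_i:1\leq i\leq t\},\qquad
E_0=\{o_ic_i,\,c_id_i:1\leq i\leq t\}.$$
From now on, $s_v$ and $\Phi$ are defined as in Section \ref{Sec:parity}, for
this graph $H$ and for $k=\ell-1$. Let
$$F^*=\Big(\prod_{e\in E_0}\partial_e\Big)\Phi.$$
The next lemma shows that, once the edges of $E_0$ are fixed, the extra vertices
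in $O$ give a long path almost no freedom.

\begin{lem}\label{Lem:tight}
{\rm(a)} Every monomial of $F^*$ has degree two at each vertex of
$U\setminus(Z\cup\{x,y\})$, and degree at most one at each vertex of $O$.

\noindent{\rm(b)} The monomials of $F^*$ with no edge meeting $O$ have sum
$\big(\prod_{i=1}^t\partial_{c_id_i}\big)F$.
\end{lem}

\begin{proof}
By Lemma \ref{Lem:trees}, the monomials of $F^*$ are the elements
$a_{S\setminus E_0}$, where $S\supseteq E_0$ is a spanning tree of $H$ whose
$x$--$y$ path $Q$ has at least $\ell$ vertices. For such a tree,
$$|S\setminus E_0|=(\ell+t-1)-2t=\ell-1-t.$$

(a) Whenever $Q$ contains the subpath $o_ic_id_i$, replace it by the edge
$o_id_i$. Each replacement removes one vertex. By \eqref{Eq:gap}, the resulting
path $Q'$ still has at least $\ell$ vertices, and hence at least $\ell-1$ edges.
It has at most one edge in each $T_i$, and its other edges lie in
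$S\setminus E_0$. So $Q'$ contains all of $S\setminus E_0$ and an edge of every
$T_i$. The same is then true of $Q$.

Let $v\in U\setminus(Z\cup\{x,y\})$. The tree $S$ has an edge at $v$, and all
its edges at $v$ lie on $Q$. So there are exactly two of them.

Suppose that $S\setminus E_0$ has two edges at $o_i$. Both lie on $Q$, so
$o_ic_i\notin Q$, and hence $c_id_i\in Q$. Now $Q$ contains both ends of the
edge $o_ic_i\in S$ but not the edge itself. This is impossible, as $S$ is a
tree.

(b) If $S\setminus E_0$ does not meet $O$, then every $o_i$ is a leaf of $S$.
Thus $V(Q)=U$, the path $Q$ contains every $c_id_i$, and $S$ consists of $Q$ and
the edges $o_ic_i$. Conversely, every such path $Q$ gives such a tree.
\end{proof}

Let $\M_1$ be obtained from $\M_0$ by deleting $T_1,\ldots,T_t$ and all
triangles with a discarded apex. Every member of $\M_1$ is a triangle of $H$. We
now pass from $F$ to $F^*$, losing at most one more triangle for each apex.

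\begin{lem}\label{Lem:lift}
There is a set $\mathcal{S}\subseteq\M_1$ of outer triangles with distinct
apexes such that $\M_2:=\M_1\setminus\mathcal{S}$ satisfies
$\partial_{\M_2}F^*\neq0$.
\end{lem}

\begin{proof}
Let $\mathcal{I}$ and $\mathcal{O}$ be the sets of inner and outer triangles in
$\M_1$. For an outer triangle $T$, write
$\partial_T=\partial_{e_T}+\partial'_T$. Thus $\partial'_T$ involves the two
edges at the apex, and $\partial'_TF=0$. Consider
$$\Theta=\partial_{\mathcal{I}}
\Big(\prod_{T\in\mathcal{O}}\partial_{e_T}\Big)F^*.$$
None of these operators involves an edge meeting $O$. By Lemma
\ref{Lem:tight}(b), the monomials of $\Theta$ with no edge meeting $O$ have sum
$\partial_{\M_1\cup\{T_1,\ldots,T_t\}}F$. This is nonzero, because
$\partial_{\M_0}F\neq0$. Hence $\Theta\neq0$.

Substitute $\partial_{e_T}=\partial_T+\partial'_T$ in $\Theta$ and expand. For
some $\mathcal{S}\subseteq\mathcal{O}$ we obtain
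$$\Big(\prod_{T\in\mathcal{S}}\partial'_T\Big)
\partial_{\M_1\setminus\mathcal{S}}F^*\neq0.$$
Each $\partial'_T$ lowers the degree at the apex of $T$ by one. By Lemma
\ref{Lem:tight}(a), the triangles of $\mathcal{S}$ therefore have distinct
apexes.
\end{proof}

We record which vertices $\M_2$ covers. Each $o_i$ lies in at least six
triangles of $\M_2$. Suppose that $v\in\{c_i,d_i\}\setminus\{x,y\}$ is not in
$V(\M_2)$. By Lemma \ref{Lem:double}, $v$ lies in a deleted triangle
$T\neq T_i$. This triangle is outer and its base contains $v$, so
\eqref{Eq:spread} gives $T\in\mathcal{S}$. Again by \eqref{Eq:spread}, each
triangle of $\mathcal{S}$ contains at most one vertex of $Z$. So there are at
most $|\mathcal{S}|\leq t$ such vertices $v$. Setting
$$B=U\setminus\big(Z\cup\{x,y\}\cup V(\M_2)\big),$$
we conclude that
\begin{equation}\label{Eq:cover}
|B\cup V(\M_2)\cup\{x,y\}|\geq|V(H)|-t=\ell.
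\end{equation}

Let $\beta=|B|$, and let $\sigma$ be the number of vertices of
$U\setminus\{x,y\}$ lying in exactly one triangle of $\M_2$. The set
$\M_0\setminus\M_2$ consists of at most $7q^2+2t\leq7j^2$ triangles, each with
two vertices in $U$. By Lemma \ref{Lem:double},
\begin{equation}\label{Eq:few}
2\beta+\sigma\leq14j^2.
\end{equation}
It remains to deal with the vertices of $B$. This is where the chords of $C$ are
used. Each vertex of $B$ costs at most one triangle, and we can choose that
triangle so that the set in \eqref{Eq:cover} does not shrink.

\begin{lem}\label{Lem:exchange}
There is a set $\M\subseteq\M_2$ such that $s_B\,\partial_{\M}F^*\neq0$ and
\begin{equation}\label{Eq:same}
V(\M)\cup\{x,y\}=V(\M_2)\cup\{x,y\}.
\end{equation}
\end{lem}

\begin{proof}
We add the vertices of $B$ one at a time. Suppose that $B'\subsetneq B$ and
$\M\subseteq\M_2$ satisfy \eqref{Eq:same} and
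$$|\M_2\setminus\M|\leq|B'|,\qquad s_{B'}\,\partial_{\M}F^*\neq0.$$
By Lemma \ref{Lem:lift}, this holds at the start with $B'=\emptyset$ and
$\M=\M_2$. Let $b\in B\setminus B'$, put $\Psi=\partial_{\M}F^*$, and fix a
monomial $a_R$ of $s_{B'}\Psi$. By Lemma \ref{Lem:tight}(a), at most
$2\beta+|B'|\leq3\beta$ edges of $R$ meet $B$.

Call a vertex of $V(H)\setminus\{x,y\}$ \emph{fragile} if it lies in exactly one
triangle of $\M$. Deleting a triangle creates at most three fragile vertices, so
there are at most $\sigma+3\beta$ of them. Choose a neighbour $u\in U$ of $b$
such that
\begin{itemize}
\item[(i)] $u\notin B\cup Z\cup\{x,y\}$;
\item[(ii)] no edge of $R$ joins $u$ to $B$;
\item[(iii)] no triangle of $\M$ containing $u$ has a fragile vertex.
\end{itemize}
Such a neighbour exists. Indeed, by \eqref{Eq:few}, the number of excluded
vertices is at most
$$(\beta+2t+2)+3\beta+3(\sigma+3\beta)\leq91j^2+2j+2<100j^2.$$

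Let $N=\sum_{e\ni u}a_e\partial_e$. This is a derivation of $\Lambda$, and it
multiplies each monomial by its degree at $u$. As $Ns_b=a_{bu}$, we have
$$N(s_bs_{B'}\Psi)
=a_{bu}s_{B'}\Psi+s_b(Ns_{B'})\Psi+s_bs_{B'}(N\Psi).$$
By (ii), the monomial $a_{R\cup\{bu\}}$ occurs in the first term on the right.
It does not occur in the second, since every monomial of that term has an edge
between $u$ and $B'$. Hence
$$s_bs_{B'}\Psi\neq0\qquad\text{or}\qquad s_bs_{B'}(N\Psi)\neq0.$$
In the first case we add $b$ to $B'$ and keep $\M$.

Consider the second case. By (i) and Lemma \ref{Lem:tight}(a), $NF^*=0$. Also,
$N\partial_e+\partial_eN$ equals $\partial_e$ if $u\in e$, and is zero
otherwise. Therefore
$$N\Psi=\sum_{T\in\M}\ \sum_{e\in T,\ u\in e}
\partial_e\,\partial_{\M\setminus\{T\}}F^*.$$
No triangle of $\M$ meets $B$, so each $\partial_e$ in this sum commutes with
multiplication by $s_bs_{B'}$. It follows that
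$s_bs_{B'}\,\partial_{\M\setminus\{T\}}F^*\neq0$ for some $T\in\M$ containing
$u$. We add $b$ to $B'$ and delete $T$ from $\M$. By (iii), this preserves
\eqref{Eq:same}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm:shorten}]
Take $\M$ from Lemma \ref{Lem:exchange}. No edge of $E_0$ meets $B$, so
$$\Big(\prod_{e\in E_0}\partial_e\Big)\big(s_B\,\partial_{\M}\Phi\big)
=s_B\,\partial_{\M}F^*\neq0.$$
Thus $s_B\,\partial_{\M}\Phi\neq0$. By \eqref{Eq:cover} and \eqref{Eq:same}, the
set $B\cup V(\M)\cup\{x,y\}$ has more than $k$ vertices. Lemma
\ref{Lem:criterion} now gives a $C_k$ in $H$, contrary to our assumption.
\end{proof}

\section{Dense graphs}\label{Sec:dense}

The long cycles come from repeated use of Theorem \ref{Thm:shorten}.

\begin{proof}[\bf Proof of Corollary \ref{Cor:top}]
Let $j=\lfloor\sqrt{\delta}/15\rfloor$. We may assume that $j\geq1$. If $C$ is a
cycle of length $\ell\geq c(G)-j$, then every vertex has at least
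$$\delta-(n-\ell)\geq\delta/2-j\geq112j^2-j\geq100j^2$$
neighbours on $C$. By Theorem \ref{Thm:shorten}, $G$ contains a $C_{\ell-1}$.
Starting from a longest cycle, we obtain all the required lengths.
\end{proof}

For the short odd cycles we use the even cycle theorem.

\begin{thm}[Bondy and Simonovits \cite{BS74}]\label{Thm:BS}
Let $r\geq2$. Every graph of order $n$ with more than $100rn^{1+1/r}$ edges
contains a $C_{2r}$.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{Thm:dense}]
Put $\gamma=\delta/n<1$ and $K=7.5\times10^5/\gamma^5$. The degree condition
gives $\gamma^{11}n\geq20^{11}>2\times10^{14}$. Consequently
$$n>20^{11},\qquad n\geq\frac{45K}{\gamma^4},\qquad
\frac{\delta}{K^2}=\frac{\gamma^{11}n}{(7.5\times10^5)^2}>18^2.$$
Thus $K<\sqrt{\delta}/18$ and $K+1\leq\sqrt{\delta}/15$.

By Corollary \ref{Cor:top}, all lengths in $[c(G)-K-1,c(G)]$ occur. In
particular, $ec(G)$ and $oc(G)$ are both at least $c(G)-1$. Together with
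Theorem \ref{Thm:GHS}, this gives all even lengths in $[4,c(G)]$ and all odd
lengths in $[K,c(G)]$.

Since $G$ is locally connected and $\delta\geq2$, every edge $e$ lies in a
triangle. Let $v_e$ be the third vertex of one such triangle. It remains to find
a $C_{2r+1}$ for each $r$ with $2\leq r<K/2$.

Choose $A\subseteq V(G)$ uniformly at random. Let $G'$ be the spanning subgraph
formed by the edges $e$ that have both ends in $A$ and satisfy $v_e\notin A$.
Each edge belongs to $G'$ with probability $1/8$, so we can fix $A$ with
$e(G')\geq\delta n/16$.

As $n>20^{11}$, we have $\delta\geq20n^{10/11}>48^2n^{2/3}$. Hence
$200\sqrt{n}<\delta/16$, and for $3\leq r<K/2$,
$$100rn^{1/r}<3\sqrt{\delta}\,n^{1/3}<\delta/16.$$
By Theorem \ref{Thm:BS}, $G'$ contains a $C_{2r}$ whenever $2\leq r<K/2$. This
cycle lies in $A$. Inserting $v_e$ into one of its edges $e$ gives a $C_{2r+1}$
in $G$.
\end{proof}

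\section{A concluding remark}

Lemmas \ref{Lem:double}--\ref{Lem:lift} use no degree condition. When
$\ell\geq c(G)-j$, they leave only the set $B$, of size at most $7j^2$, to be
handled. Lemma \ref{Lem:exchange} needs a suitable chord at each vertex of $B$,
and in a general locally connected graph such a vertex may have no chord at all.
This is why our proof does not give all of Conjecture \ref{Conj:R}, and why
Theorem \ref{Thm:dense} assumes a nearly spanning cycle. A natural next step
would be to remove the parameter $j$ from Theorem \ref{Thm:shorten}.

\begin{problem}
Is there an absolute constant $d$ with the following property? If $C$ is a cycle
of length $\ell$ in a locally connected graph $G$, and every vertex of $C$ has
at least $d$ neighbours on $C$, then $G$ contains a $C_{\ell-1}$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AFOW16} S. A. van Aardt, M. Frick, O. R. Oellermann and J. de Wet,
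Global cycle properties in locally connected, locally traceable and locally
hamiltonian graphs, \emph{Discrete Appl. Math.} 205 (2016), 171--179.

\bibitem{Bj14} A. Bj\"orklund, Determinant sums for undirected Hamiltonicity,
\emph{SIAM J. Comput.} 43 (2014), 280--299.

\bibitem{B71} J. A. Bondy, Pancyclic graphs I, \emph{J. Combin. Theory Ser. B}
11 (1971), 80--84.

\bibitem{BS74} J. A. Bondy and M. Simonovits, Cycles of even length in graphs,
\emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{BFG98} S. Brandt, R. Faudree and W. Goddard, Weakly pancyclic graphs,
\emph{J. Graph Theory} 27 (1998), 141--176.

\bibitem{BRS15} C. Brause, D. Rautenbach and I. Schiermeyer, Local connectivity,
local degree conditions, some forbidden induced subgraphs, and cycle
extendability, arXiv:1507.07486.

\bibitem{CE99} K. Cameron and J. Edmonds, Some graphic uses of an even number of
odd nodes, \emph{Ann. Inst. Fourier} 49 (1999), 815--827.

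\bibitem{C81} L. Clark, Hamiltonian properties of connected locally connected
graphs, \emph{Congr. Numer.} 32 (1981), 199--204.

\bibitem{GHS02} R. J. Gould, P. E. Haxell and A. D. Scott, A note on cycle
lengths in graphs, \emph{Graphs Combin.} 18 (2002), 491--498.

\bibitem{H01} P. E. Haxell, A note on vertex list colouring, \emph{Combin.
Probab. Comput.} 10 (2001), 345--347.

\bibitem{K08} I. Koutis, Faster algebraic algorithms for path and packing
problems, in: \emph{ICALP 2008}, Lecture Notes in Comput. Sci. 5125, Springer,
2008, 575--586.

\bibitem{LN21} B. Li and B. Ning, The stability method, eigenvalues and cycles
of consecutive lengths, arXiv preprint, February 2021.

\bibitem{N08} V. Nikiforov, A spectral condition for odd cycles in graphs,
\emph{Linear Algebra Appl.} 428 (2008), 1492--1498.

\bibitem{NZ26} B. Ning and M. Zhai, Nikiforov's spectral consecutive cycle
problem and the connected-matching method, arXiv:2607.24361.

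\bibitem{T78} A. G. Thomason, Hamiltonian cycles and uniquely edge colourable
graphs, \emph{Ann. Discrete Math.} 3 (1978), 259--268.

\bibitem{T98} C. Thomassen, Independent dominating sets and a second Hamiltonian
cycle in regular graphs, \emph{J. Combin. Theory Ser. B} 72 (1998), 104--109.

\end{thebibliography}

\end{document}
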